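\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\RD}{\mathsf{R}}
\def\tr{\mathrm{tr}}
\def\Htran{\mathrm{H}}
\def\Ttran{\mathrm{T}}
\def\CN{\mathcal{N}_{\mathbb{C}}}

\begin{document}

\title{Pilot Contamination Sets the Shannon Capacity of Large Massive MIMO Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massive MIMO is known to offer unlimited spectral efficiency under pilot contamination when the number of cells is fixed and the channel covariance matrices are linearly independent. We ask what remains of this in a network with arbitrarily many cells, and whether any code can do better than pilots. We consider the noncooperative uplink with pathloss exponent $\alpha>2$, coherence blocks of length $\tau_c$, and randomly oriented covariance matrices. The Shannon capacity per user is shown to be governed by an effective dimension $d$ of the set of covariance matrices: it is unlimited if and only if $d$ grows without bound with the number of antennas $M$. With uncorrelated Rayleigh fading, it is bounded for all coding schemes. For uniform linear arrays with monotonically decaying correlation, we obtain the exact leading term $(1-\frac{1}{2\tau_c})\alpha\log d$ and prove that multicell MMSE combining attains it up to the pilot overhead. In the exponential correlation model, the capacity grows as $\log\log M$ instead of $\log M$.
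\end{abstract}

\section{Introduction}

In Massive MIMO, each base station (BS) uses $M$ antennas to separate the user equipments (UEs) that transmit to it. A coherence block has room for only a limited number of pilots, so these are reused across cells. Marzetta showed that the resulting pilot contamination gives the spectral efficiency (SE) a finite limit as $M\to\infty$, for maximum ratio combining and independent and identically distributed (i.i.d.) Rayleigh fading \cite{Marzetta}. Bj\"ornson, Hoydis, and Sanguinetti showed that the limit disappears with multicell minimum mean squared error (M-MMSE) combining, if the covariance matrices of the pilot-sharing UEs are asymptotically linearly independent. They proved this first for two UEs \cite{BHS1} and then for any fixed number of cells \cite{BHS2}, where the SE grows as $\log M$. Bilinear equalizers have the same property \cite{Neumann}, and growing numbers of UEs with random sparse angular support were treated in \cite{Nam}.

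These results do not settle whether the limitation is fundamental. With a fixed number $L$ of cells, the cells can take turns and obtain a rate proportional to $\frac1L\log M$ even with i.i.d.\ fading. The question therefore concerns guarantees that are uniform in $L$, and answering it requires an upper bound for all codes. Such a bound must cover blind detection, scheduling, and lattice codes that align interference \cite{Motahari}. The closest upper bounds that we know of describe saturation in the transmit power rather than in $M$, and they restrict the inputs. In \cite{Lozano}, the input distribution is only rescaled with the power. In \cite{Villacres}, all cells draw their codebooks from the same distribution. The large-$M$ capacity results in \cite{YangCombes} concern a single link.

In this paper, we bound the capacity of a large network from both sides, with no restriction on the codes. Both bounds depend on the covariance matrices through one number, their effective dimension $d$. Section~\ref{sec:general} shows that the capacity per UE is of order $\log d$. In particular, a finite limit as in \cite{Marzetta} holds for every code under i.i.d.\ fading, and pairwise linear independence does not remove it. Section~\ref{sec:ula} gives the exact leading term for uniform linear arrays (ULAs) and shows that M-MMSE combining attains it up to the pilot overhead.

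\textit{Notation:} Logarithms are natural and rates are in nats. The spectral, Frobenius, and trace norms of a matrix are $\|\cdot\|_2$, $\|\cdot\|_F$, and $\|\cdot\|_*$. Hermitian matrices form a real vector space with inner product $\langle\vect{A},\vect{B}\rangle=\tr(\vect{A}\vect{B})$. The Kronecker product is $\otimes$, relative entropy is $D(\cdot\|\cdot)$, and $\mathcal{W}_2$ is the quadratic Wasserstein distance. We write $Z$ for a real standard Gaussian vector and $G(\Sig)$ for a $\mathcal{N}(\vect{0},\Sig)$ vector, independent of everything else.

\section{Capacity with General Spatial Correlation}
\label{sec:general}

\subsection{System Model}

The cells are indexed by the points of a square grid with $L=4^{t_{\max}}$ points. Each has a BS with $M$ antennas and $K$ single-antenna UEs. In a coherence block of $\tau_c$ channel uses, UE $i$ in cell $l$ sends $\vect{x}_{li}\in\mathbb{C}^{\tau_c}$ and BS $j$ receives
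\begin{equation}
\vect{Y}_j=\sum_{l}\sum_{i=1}^K\sqrt{\rho}\,\vect{h}_{jli}\vect{x}_{li}^{\Ttran}+\vect{N}_j .
\end{equation}
The noise has i.i.d.\ $\CN(0,1)$ entries. Given the covariance matrices, the channels $\vect{h}_{jli}\sim\CN(\vect{0},\vect{R}_{jli})$ are independent across links and blocks. We make two assumptions on these matrices, with a fixed constant $\kappa$.

\begin{assumption}\label{as:pathloss}
The large-scale fading coefficients are
\begin{equation}
\beta_{jli}=s_{jli}\,(1+\|j-l\|_\infty)^{-\alpha},\qquad \alpha>2,
\end{equation}
where $s_{jli}>0$ and $\E\{s_{jli}^2+s_{jli}^{-1}\}\le\kappa$.
\end{assumption}

\begin{assumption}\label{as:shape}
$\vect{R}_{jli}=\beta_{jli}\boldsymbol{\Psi}_{jli}\vect{R}_0\boldsymbol{\Psi}_{jli}^{\Htran}$, where $\tr(\vect{R}_0)=M$ and $\|\vect{R}_0\|_2\le\kappa$. The matrices $\boldsymbol{\Psi}_{jli}$ are i.i.d., independent of the factors $s_{jli}$, and uniformly (Haar) distributed on a closed group of unitary matrices.
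\end{assumption}

The factors $s_{jli}$ account for UE positions and shadow fading. They may be deterministic or arbitrarily dependent. The second assumption says that all links have the same spatial correlation up to a random orientation, such as an angle of arrival.

The covariance matrices are drawn once and are known to all BSs and UEs, so the codes may depend on them in any way. The channel realizations are unknown, and no pilot structure is imposed. Each UE encodes its own message over $n$ blocks, subject to $\E\{\|\vect{x}_{li}\|^2\}\le\tau_c$ on average over the blocks. Each BS decodes its own UEs from its own received signal. We let $\mathsf{C}$ be the sum capacity per channel use, divided by $KL$ and averaged over the covariance matrices.

\subsection{Capacity Bounds}

Let $\vect{S}=\rho\boldsymbol{\Psi}\vect{R}_0\boldsymbol{\Psi}^{\Htran}$ and define the operator $\mathcal{K}\vect{A}=\E\{\langle\vect{S},\vect{A}\rangle\vect{S}\}$ on Hermitian matrices. Its eigenvalues $\mu_1\ge\mu_2\ge\dots\ge0$ describe how the covariance matrices of different links spread out. Their sum is
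$\Lambda\triangleq\rho^2\|\vect{R}_0\|_F^2\le\kappa\rho^2M$.
The \emph{effective dimension} $d$ is the unique positive solution of
\begin{equation}\label{eq:d}
d=\sum_{p}\frac{\mu_p}{\mu_p+d^{\alpha-1}} .
\end{equation}
The right-hand side is the quantity of the same name in kernel regression \cite{Caponnetto}. Note that $d<\mathrm{rank}(\mathcal{K})$ and $d^\alpha\le\Lambda$. We set
\begin{equation}
\phi\triangleq1-\frac{1}{2\tau_c}.
\end{equation}

\begin{theorem}\label{th:general}
Under Assumptions \ref{as:pathloss} and \ref{as:shape}, there is a constant $c=c(\alpha,\kappa,\tau_c)$ such that
\begin{equation}\label{eq:upper}
\mathsf{C}\le c\log(2+d)
\end{equation}
whenever
\begin{equation}\label{eq:size}
L\ge\Lambda^{1/(\alpha-1)}+(2+d)^{c}.
\end{equation}
Moreover, for every $L$,
\begin{align}
\mathsf{C}&\le\phi\log(1+\Lambda)+c,\label{eq:single}\\
\mathsf{C}&\ge\phi\,\alpha\log(1+d)-c'\log\log(3+d),\label{eq:lower}
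\end{align}
where $c'$ depends only on $\alpha,\kappa,\tau_c,K$, and $\rho$.
\end{theorem}
\begin{IEEEproof}
The lower bound is proved in Appendix~B and the upper bounds in Appendix~C.
\end{IEEEproof}

Hence, at fixed $\rho$, the capacity of a large network tends to infinity with $M$ if and only if $d$ does. Condition \eqref{eq:size} only asks for a number of cells that is polynomial in $M$.

\subsection{Interpretation and Generality}

The distribution of $\vect{Y}_j$ depends on the inputs only through $\sum_{l,i}\vect{x}_{li}\vect{x}_{li}^{\Htran}\otimes\vect{R}_{jli}$. More antennas give a better estimate of this sum, but UEs can only be separated along the eigenmatrices of $\mathcal{K}$. If $d$ of these are usable, the BS can null about $d$ nearby interferers. The remaining ones have $\sum\beta_{jli}^2$ of order $d^{1-\alpha}$, spread over $d$ directions, which leaves a signal-to-interference-plus-noise ratio (SINR) of order $d^\alpha$. A direction is usable when this residual interference exceeds the noise, that is, when $\mu_pd^{1-\alpha}\ge1$. This explains \eqref{eq:d}. The factor $\phi$ arises because $\vect{x}\vect{x}^{\Htran}$ has $2\tau_c-1$ real parameters, each worth half a logarithm, as in the parameter count of \cite{YangCombes}.

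The difficulty in the converse is that distant UEs might use structured or low-rate codebooks, whose sum need not behave as noise. We split each codeword into a coarse description and a subgaussian remainder. A central limit theorem (CLT), with an error per dimension that does not depend on the code length, then shows that the remainders add up to Gaussian noise. Repeating this at every distance scale, from the edge of the network inwards, builds a noise floor that no code can avoid.

\begin{example}
With i.i.d.\ Rayleigh fading, $\vect{R}_0=\Id_M$ and $\mathcal{K}$ has rank one, so $d<1$. The capacity per UE is then bounded by a constant, independent of $M$, $\rho$, and $K$, as soon as $L$ exceeds $(\rho^2M)^{1/(\alpha-1)}$ plus a constant. Assumption~\ref{as:shape} is no restriction in this case.
\end{example}

\begin{example}
Let $\vect{R}_0$ be diagonal, with entries whose empirical variance stays bounded away from zero, and let $\boldsymbol{\Psi}$ be a random permutation. This models large-scale fading variations over the array, as in \cite{BHS1}. Then $\mathcal{K}$ has one eigenvalue of order $M$ and $M-1$ eigenvalues of order one, so $d^\alpha$ is of order $M$. By \eqref{eq:single} and \eqref{eq:lower}, $\mathsf{C}=\phi\log M+O(\log\log M)$ uniformly in $L$. For this model, the growth found in \cite{BHS1,BHS2} carries over to arbitrarily large networks.
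\end{example}

\section{Capacity with Uniform Linear Arrays}
\label{sec:ula}

We now close the gap between \eqref{eq:upper} and \eqref{eq:lower} for ULAs. Let
\begin{equation}\label{eq:ula}
[\boldsymbol{\Psi}\vect{R}_0\boldsymbol{\Psi}^{\Htran}]_{p,q}=\varrho_{q-p}\,e^{\imath(q-p)\theta},
\end{equation}
where $\theta$ is uniform on $[0,2\pi)$, $\varrho_0=1$, and $\varrho_{-p}=\varrho_p^*$. The Hermitian matrices supported on the diagonals $\pm p$ form an eigenspace of $\mathcal{K}$. The possibly non-zero eigenvalues are
\begin{equation}\label{eq:ulaeig}
\rho^2(M-|p|)\,|\varrho_p|^2,\qquad |p|<M .
\end{equation}

\begin{theorem}\label{th:ula}
Let Assumptions \ref{as:pathloss} and \ref{as:shape} hold with the model \eqref{eq:ula}, where $|\varrho_p|$ is nonincreasing in $p\ge0$. If $L$ satisfies \eqref{eq:size}, then
\begin{equation}
\big|\,\mathsf{C}-\phi\,\alpha\log(1+d)\,\big|\le c'\log\log(3+d),
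\end{equation}
where $c'$ depends only on $\alpha,\kappa,\tau_c,K$, and $\rho$.
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~D.
\end{IEEEproof}

We can compare this with the conventional protocol. Suppose that $\tau_p<\tau_c$ orthogonal pilots are reused in any pattern and the data symbols are Gaussian. M-MMSE combining then achieves $\mathsf{SE}=(1-\tau_p/\tau_c)\,\E\{\log(1+\gamma)\}$, where $\gamma$ is the instantaneous SINR \cite{BHS2}. Here, the expectation also covers the covariance matrices.

\begin{corollary}\label{cor:mmse}
Under Assumptions \ref{as:pathloss} and \ref{as:shape}, every UE has
\begin{equation}
\mathsf{SE}\ge\Big(1-\frac{\tau_p}{\tau_c}\Big)\alpha\log(1+d)-c'\log\log(3+d).
\end{equation}
Under the conditions of Theorem~\ref{th:ula}, M-MMSE combining thus achieves at least the fraction $(\tau_c-\tau_p)/(\tau_c-1/2)-o(1)$ of the Shannon capacity as $d\to\infty$.
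\end{corollary}
\begin{IEEEproof}
The bound is proved in Appendix~B.
\end{IEEEproof}

In this sense, pilot contamination is not a defect of pilots. Replacing them by an optimal code can only recover the overhead, to first order.

\subsection{Examples}

In the following, $\rho$ is fixed, $M\to\infty$, and $L$ satisfies \eqref{eq:size}.

\begin{example}
Let only adjacent antennas be correlated, with $0<|\varrho_1|\le1/2$. Almost surely, any two links have asymptotically linearly independent covariance matrices, which is the condition in \cite{BHS1}. Nevertheless, $d<3$ and the capacity is bounded.
\end{example}

\begin{example}
The exponential correlation model, used in the simulations of \cite{BHS1}, has $\varrho_p=\varrho^{|p|}$ with $0<\varrho<1$. Any fixed set of distinct angles gives asymptotically linearly independent matrices, so the SE grows as $\log M$ for fixed $L$ \cite{BHS2}. However, \eqref{eq:d} and \eqref{eq:ulaeig} give $d\sim\log M/\log(1/\varrho)$. In a large network,
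\begin{equation}
\mathsf{C}=\phi\,\alpha\log\log M+O(\log\log\log M).
\end{equation}
The capacity is unlimited, but each constant increment requires $M$ to be raised to a fixed power.
\end{example}

\begin{example}
If $\varrho_p=(1+|p|)^{-\varsigma}$ with $\varsigma>1$, then $d$ is of order $M^{1/(\alpha+2\varsigma-1)}$ and
\begin{equation}
\mathsf{C}=\frac{\phi\,\alpha}{\alpha+2\varsigma-1}\log M+O(\log\log M).
\end{equation}
The pre-log is set jointly by the pathloss and the smoothness of the angular spectrum.
\end{example}

\section{Conclusion}

In a large network, what matters is how many UEs the covariance matrices can separate at the resolution that the array provides. This number is the effective dimension, and the uplink capacity is of the order of its logarithm. Both the finite limit of \cite{Marzetta} and the $\log M$ growth of \cite{BHS1,BHS2} occur, as do slower growth laws. For the ULA models of Theorem~\ref{th:ula}, we found the exact leading term, which M-MMSE combining attains up to the pilot overhead.

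The constants in our upper bounds are large, so the results are scaling laws and not numerical predictions. We have not proved that the pre-log in \eqref{eq:lower} is exact for every group in Assumption~\ref{as:shape}. The downlink, time-varying covariance matrices, and spatial correlation that depends on the distance are also not covered.

\section*{Appendix A: Useful Results}

We call $\xi\in\mathbb{R}^N$ \emph{subgaussian} if $\E\{e^{\langle y,\xi\rangle}\}\le e^{\|y\|^2/2}$ for all $y$. Such a vector has zero mean and covariance at most $\Id$.

\begin{lemma}\label{lem:cited}
The following hold.

(a) \cite{Talagrand} $\mathcal{W}_2^2(Q,\mathcal{N}(\vect{0},u^2\Id))\le2u^2D(Q\,\|\,\mathcal{N}(\vect{0},u^2\Id))$ for every distribution $Q$.

(b) \cite{Powers} $\|\vect{A}^{1/2}-\vect{B}^{1/2}\|_F^2\le\|\vect{A}-\vect{B}\|_*$ for $\vect{A},\vect{B}\succeq\vect{0}$.

(c) \cite[Th.~6.1.1]{Tropp} Let $\vect{A}$ be a sum of independent zero-mean $n_1\times n_2$ matrices with spectral norm at most $h$. If $\E\{\vect{A}\vect{A}^{\Ttran}\}$ and $\E\{\vect{A}^{\Ttran}\vect{A}\}$ have spectral norm at most $v$, then
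$\E\{\|\vect{A}\|_2\}\le\sqrt{2v\log(n_1+n_2)}+\frac h3\log(n_1+n_2)$.

(d) \cite[Th.~6.2.1]{Matousek} Any $q$ polynomials of degree at most two in $p$ real variables, $q\ge p\ge2$, have at most $(100q/p)^p$ sign patterns in $\{-,0,+\}^q$.
\end{lemma}

For $X\in\mathbb{R}^N$ with finitely many values and $\Om\succ\vect{0}$, define
\begin{equation}
\RD_X(\Om)\triangleq\min_U\Big\{I(X;U)+\tfrac12\tr\big(\Om\,\E\{\mathrm{Cov}(X|U)\}\big)\Big\}.
\end{equation}
We call $U$ a \emph{description} of $X$. This is the Lagrangian form of the rate-distortion function. Part (a) below is a form of its classical optimality condition \cite{Berger}, and related decompositions appear in \cite{Eldan}.

\begin{lemma}\label{lem:rd}
(a) The minimum is attained by a $U$ with finitely many values. Given any value of this $U$, the vector $\Om^{1/2}(X-\E\{X|U\})$ is subgaussian.

(b) $\RD_X$ is nondecreasing and subadditive.

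(c) If $\E\{\|X\|_1\}\le N$, then $\RD_X(\Id)\le3N$, and $\RD_X(x^2\Id)\le c_\omega Nx^\omega$ for all $x>0$ and $0<\omega<1$, where $c_\omega$ depends only on $\omega$.

(d) If $X$ lies in the image of a quadratic map on $\mathbb{R}^{N'}$, $2\le N'\le N$, then for $\chi\ge1$,
\begin{equation}\notag
\RD_X(\chi\Om)\le\RD_X(\Om)+\tfrac{N'}{2}\log\chi+9N .
\end{equation}
\end{lemma}
\begin{IEEEproof}
(a) We may take $\Om=\Id$. The objective equals $H(X)$ plus the average of a continuous function of the posterior distribution. The minimum is therefore attained, by Carath\'eodory's theorem and compactness. Let $Q$ be a posterior of an optimal $U$, let $Q'\ll Q$, and denote their means by $e$ and $e'$. For small $\eta>0$, split $Q$ into $Q'$ with weight $\eta$ and a remainder. Up to the probability of this posterior, the objective changes by
\begin{equation}\notag
\eta\big(D(Q'\|Q)-\tfrac12\|e'-e\|^2\big)+O(\eta^2).
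\end{equation}
Optimality gives $D(Q'\|Q)\ge\frac12\|e'-e\|^2$. Hence
\begin{equation}\notag
\log\E_Q\{e^{\langle y,X-e\rangle}\}=\max_{Q'}\{\langle y,e'-e\rangle-D(Q'\|Q)\}\le\tfrac12\|y\|^2 .
\end{equation}

(b) Monotonicity is clear. For subadditivity, use the pair of optimal descriptions, drawn independently given $X$.

(c) An integer vector with $\E\{\|U\|_1\}\le xN$ satisfies
\begin{equation}\label{eq:geom}
H(U)\le N\big(\log(1+2x)+x\log(1+1/x)\big),
\end{equation}
by comparison with a two-sided geometric distribution. Let $U$ be $xX$ with each entry rounded towards zero. Then \eqref{eq:geom} applies, and $\E\{\|xX-U\|^2\}\le N\min(1,x)$. Both claims follow, the second by using $\log(1+y)\le y^a/a$ for $0<a\le1$.

(d) Take $U$ from (a), and set $\xi=\Om^{1/2}(X-\E\{X|U\})$ and $J=\lceil\sqrt\chi\rceil$. Round entrywise to obtain $U'=\lfloor\xi\rfloor$ and $U''=\lfloor J\xi\rfloor$. Since $\E\{\|U'\|_1\}\le2N$, \eqref{eq:geom} gives $H(U')\le3N$. Given $(U,U')$, the value of $U''$ is determined by the signs of $NJ$ quadratic polynomials on $\mathbb{R}^{N'}$. By Lemma~\ref{lem:cited}(d),
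\begin{equation}\notag
H(U''|U,U')\le N'\log\frac{100NJ}{N'}\le\frac{N'}2\log\chi+N\log200 .
\end{equation}
The description $(U,U'')$ has a distortion term of at most $\chi N/(2J^2)\le N/2$. Adding these bounds proves (d).
\end{IEEEproof}

The next lemma is a CLT whose error per dimension does not depend on $N$. CLTs in $\mathcal{W}_2$ for bounded vectors, or under a Poincar\'e inequality, are given in \cite{Zhai,Courtade}. Codebooks do not satisfy these hypotheses uniformly in $N$. The proof uses Lindeberg's replacement method. Its last step is a weak form of the comparison between $\mathcal{W}_2$ and Zolotarev's distance, whose sharp form is in \cite{Bolbotowski}.

\begin{lemma}\label{lem:clt}
Let $\xi_1,\dots,\xi_m\in\mathbb{R}^N$ be independent and subgaussian, and let $S=\sum_l\xi_l$. Then
\begin{equation}\notag
\mathcal{W}_2^2\big(S,G(\mathrm{Cov}(S))\big)\le10\,m^{13/14}N .
\end{equation}
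\end{lemma}
\begin{IEEEproof}
Let $\xi$ be subgaussian with covariance $\vect{C}$, let $\xi'$ be an independent copy, and let $u^4\ge2$ and $0\le s\le1$. Bounding relative entropy by the R\'enyi divergence of order two gives
\begin{align*}
D(uZ+s\xi\,\|\,uZ)&\le\log\E\{e^{s^2\langle\xi,\xi'\rangle/u^2}\}\le\log\E\{e^{\|\xi\|^2/(2u^4)}\}\\
&\le-\tfrac N2\log(1-u^{-4})\le N/u^4 .
\end{align*}
The third step uses $e^{\|\xi\|^2/(2u^4)}=\E_Z\{e^{\langle Z,\xi\rangle/u^2}\}$. By Lemma~\ref{lem:cited}(a),
\begin{equation}\label{eq:w2small}
\mathcal{W}_2^2(uZ+s\xi,\,uZ)\le2N/u^2 .
\end{equation}

Let $F$ have a $1$-Lipschitz gradient. Take $\sigma\ge2$, $u=\sigma^{1/3}$, and $\tilde F(x)=\E\{F(x+\sqrt{\sigma^2-u^2}\,Z)\}$. With $\vect{H}=\E\{\nabla^2F(\sigma Z)\}$, the map
\begin{equation}\notag
f(x)=\nabla\tilde F(x)-\E\{\nabla F(\sigma Z)\}-\vect{H}x
\end{equation}
is $2$-Lipschitz. The Hermite expansion of $z\mapsto\nabla\tilde F(uz)$ is that of $z\mapsto\nabla F(\sigma z)$ with the terms of degree $p$ multiplied by $(u/\sigma)^p$. Moreover, $f(uz)$ consists of the terms of degree at least two. Since $\E\{\|\nabla F(\sigma Z)-\nabla F(0)\|^2\}\le\sigma^2N$, the $L^2$ norm of $f(uZ)$ is at most $(u/\sigma)^2\sigma\sqrt N$. By \eqref{eq:w2small}, the $L^2$ norm of $f(uZ+s\xi)$ is then at most
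\begin{equation}\notag
\sqrt N\big(u^2/\sigma+2\sqrt2/u\big)\le4\sigma^{-1/3}\sqrt N .
\end{equation}
Integrating the gradient along a segment, we have
\begin{multline*}
\E\{F(\sigma Z+\xi)\}-\E\{F(\sigma Z)\}\\
=\tfrac12\tr(\vect{H}\vect{C})+\int_0^1\E\{\langle f(uZ+s\xi),\xi\rangle\}\,ds .
\end{multline*}
The integral has modulus at most $4\sigma^{-1/3}N$. The same holds for $G(\vect{C})$, which is also subgaussian. Replacing $\xi$ by $G(\vect{C})$ thus changes the expectation by at most $8\sigma^{-1/3}N$.

Write $G=G(\mathrm{Cov}(S))$ and replace the $\xi_l$ one at a time, conditioning on the other terms. Adding or removing $\sigma Z$ changes an expectation of $F$ by at most $\sigma^2N/2$. With $\sigma=2m^{3/7}$, we obtain
\begin{equation}\label{eq:zolo}
|\E\{F(S)\}-\E\{F(G)\}|\le\zeta\triangleq12\,m^{6/7}N .
\end{equation}

Let $v=\E\{\|S\|^2\}=\E\{\|G\|^2\}\le mN$. By Kantorovich duality \cite{Villani},
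$\mathcal{W}_2^2(S,G)=2v-2\inf_\varphi\E\{\varphi(S)+\varphi^*(G)\}$,
where $\varphi$ is a proper closed convex function and $\varphi^*$ is its conjugate. The Moreau envelope $\varphi_\eta\le\varphi$ has a $1/\eta$-Lipschitz gradient and conjugate $\varphi^*+\frac\eta2\|\cdot\|^2$. By \eqref{eq:zolo} and Fenchel's inequality,
\begin{align*}
\E\{\varphi(S)+\varphi^*(G)\}&\ge\E\{\varphi_\eta(G)+\varphi^*(G)\}-\zeta/\eta\\
&\ge(1-\eta/2)v-\zeta/\eta .
\end{align*}
Hence $\mathcal{W}_2^2(S,G)\le\eta v+2\zeta/\eta$. Choose $\eta=5m^{-1/14}$.
\end{IEEEproof}

We say that a noise vector $W$ \emph{dominates} $W'$ at cost $\eta$ if
\begin{equation}\notag
I(X;S+W)\le I(X;S+W')+\eta
\end{equation}
for every pair $(X,S)$ independent of these vectors, where $X$ has finitely many values. This relation is transitive, with the costs adding up. It is preserved when the same independent noise is added to both sides. Dropping an independent noise term costs nothing. The next lemma is in the spirit of the Wasserstein continuity of entropy \cite{PolyanskiyWu}.

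\begin{lemma}\label{lem:dom}
Let $W=W'+W''+\vect{M}\Delta$, where $W'$ and $W''$ are independent, $\vect{M}$ is a fixed matrix, and $\Delta$ may depend on both. Then $W+G(\vect{M}\vect{M}^{\Ttran})$ dominates $W'$ at cost $\frac12\E\{\|\Delta\|^2\}$.
\end{lemma}
\begin{IEEEproof}
The vector $S+W+\vect{M}Z$ is a function of $S+W'+W''$ and $\Delta+Z$. The first carries at most $I(X;S+W')$ nats about $X$. The second adds at most $h(\Delta+Z)-h(Z)\le\frac12\E\{\|\Delta\|^2\}$, where $h$ is differential entropy.
\end{IEEEproof}

Finally, $\mathcal{K}$ commutes with conjugation by the group in Assumption~\ref{as:shape}. The quantity $\langle\vect{S},(\mathcal{K}+d^{\alpha-1})^{-1}\vect{S}\rangle$ therefore does not depend on $\boldsymbol{\Psi}$ and equals its mean. By \eqref{eq:d},
\begin{equation}\label{eq:lev}
\langle\vect{S},(\mathcal{K}+d^{\alpha-1})^{-1}\vect{S}\rangle=d .
\end{equation}
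Below, we write $\vect{S}_{jli}=\rho\vect{R}_{jli}/\beta_{jli}$.

\section*{Appendix B: Proof of \eqref{eq:lower} and Corollary~\ref{cor:mmse}}

We use a bilinear estimator \cite{Neumann} with partial zero-forcing \cite{Jindal}. Here, $c'$ denotes constants that depend only on $\alpha,\kappa,\tau_c,K,\rho$. We may assume that $d$ exceeds such a constant. Fix a BS $j$, index all UEs by $u$, and let $u=0$ be one of its own UEs. Another UE is \emph{near} if its cell satisfies $\|j-l\|_\infty^2<d/\log d$, and \emph{far} otherwise. There are at most $9Kd/\log d$ near UEs.

Let $\mathcal{M}=\mathcal{K}+d^{\alpha-1}$ and $\vect{F}_u=\mathcal{M}^{-1/2}\vect{S}_u$. These matrices are i.i.d.\ with second-moment operator at most the identity, and $\|\vect{F}_u\|_F^2=d$ by \eqref{eq:lev}. Let $\vect{F}$ be the component of $\vect{F}_0$ orthogonal to all near $\vect{F}_u$. Then $\E\{\|\vect{F}_0-\vect{F}\|_F^2\}\le9Kd/\log d$. The event $\mathcal{E}=\{\|\vect{F}\|_F^2\ge d/2\}$ thus has probability at least $1-18K/\log d$.

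On $\mathcal{E}$, set $\vect{A}=\mathcal{M}^{-1/2}\vect{F}/\|\vect{F}\|_F^2$. Then $\langle\vect{A},\vect{S}_0\rangle=1$, and $\langle\vect{A},\vect{S}_u\rangle=0$ for near $u$. Since $\langle\vect{A},\mathcal{M}\vect{A}\rangle\le2/d$, we also have
\begin{equation}\label{eq:Abounds}
\|\vect{A}\|_F^2\le2d^{-\alpha},\qquad\E\{\langle\vect{A},\vect{S}_u\rangle^2\,|\,\vect{A}\}\le2/d\quad\text{for far }u .
\end{equation}

Every UE uses a random code with independent symbols. The first symbol $x_{u,1}$ of a block is uniform on $[1/2,1]$, and the others are uniform on the unit disk. Let $\vect{y}_t$ be the $t$th column of $\vect{Y}_j$. Given the inputs, $\vect{y}_1^{\Htran}\vect{A}\vect{y}_t$ has mean
$\sum_u\beta_u\langle\vect{A},\vect{S}_u\rangle x_{u,1}x_{u,t}$
plus a known constant. Its variance is $\tr(\vect{A}\Sig_t\vect{A}\Sig_1)$, where $\Sig_t=\Id+\sum_u\beta_u|x_{u,t}|^2\vect{S}_u$. After subtracting the known means of the interfering terms and dividing by $\beta_0$, we obtain an estimate of $x_{0,1}x_{0,t}$. Its mean squared error (MSE) is at most $\Upsilon/(\beta_0^2d^\alpha)$, where
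\begin{equation}\notag
\frac{\Upsilon}{d^\alpha}=\sum_{u\text{ far}}\beta_u^2\langle\vect{A},\vect{S}_u\rangle^2+\Big(1+\rho\kappa\sum_u\beta_u\Big)^2\|\vect{A}\|_F^2 .
\end{equation}
Assumption~\ref{as:pathloss} gives $\E\{\sum_{\text{far}}\beta_u^2\}\le c'(d/\log d)^{1-\alpha}$ and $\E\{(\sum_u\beta_u)^2\}\le c'$. By \eqref{eq:Abounds}, $\E\{1_{\mathcal{E}}\Upsilon\}\le c'(\log d)^{\alpha-1}$. Jensen's inequality and $\E\{1/\beta_0\}\le\kappa$ now give
\begin{equation}\label{eq:logmse}
\E\Big\{1_{\mathcal{E}}\log\frac{\beta_0^2d^\alpha}{\Upsilon}\Big\}\ge\alpha\log d-c'\log\log d .
\end{equation}

The vector $x_{0,1}\vect{x}_0\in\mathbb{R}\times\mathbb{C}^{\tau_c-1}$ has a fixed, finite differential entropy. By the Gaussian maximum-entropy bound on the estimation error, the mutual information per block on $\mathcal{E}$ is at least
$(\tau_c-\frac12)\log(\beta_0^2d^\alpha/\Upsilon)-c'$.
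All UEs achieve their mutual informations simultaneously by treating interference as noise. Dividing by $\tau_c$ and using \eqref{eq:logmse} proves \eqref{eq:lower}.

For Corollary~\ref{cor:mmse}, let $\vect{y}^{\mathrm{p}}$ be the observation of the pilot of UE $0$, of energy $\tau_p$, and let $\vect{y}$ be a received data vector. Estimate the data symbol by $(\vect{y}^{\mathrm{p}})^{\Htran}\vect{A}\vect{y}/(\beta_0\sqrt{\tau_p})$. The same calculation bounds the MSE by $\Upsilon/(\beta_0^2d^\alpha)$. Given the pilot observations, M-MMSE combining has the smallest MSE among estimators that are linear in $\vect{y}$, namely $1/(1+\gamma)$. By Jensen's inequality, the average of $\log(1+\gamma)$ over the fading is at least $\log(\beta_0^2d^\alpha/\Upsilon)$ on $\mathcal{E}$. The claim follows from \eqref{eq:logmse}.

\section*{Appendix C: Proof of \eqref{eq:upper} and \eqref{eq:single}}

From here on, $c$ denotes constants that depend only on $\alpha,\kappa,\tau_c$.

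\subsection*{Step 1: Reduction to a Noise Floor}

Fix the covariance matrices, a code with $n\ge2$ blocks, and a UE index $i$. We bound the average rate of the $L$ UEs with this index. We reveal all other UEs' signals to the BSs and drop $i$ from the notation.

Let $X_l\in\mathbb{R}^N$, $N=n\tau_c^2$, collect the coordinates of $\vect{x}_l\vect{x}_l^{\Htran}$ in an orthonormal basis, over the $n$ blocks. The $X_l$ are independent, have finitely many values, and satisfy $\E\{\|X_l\|_1\}\le N$. A phase rotation makes the first entry of $\vect{x}_l$ real, so Lemma~\ref{lem:rd}(d) applies with $N'=n(2\tau_c-1)$. We write $\RD_l=\RD_{X_l}$.

Let $r$ be the number of eigenvalues $\mu_p\ge d^{\alpha-1}$, with orthonormal eigenmatrices $\vect{B}_p$. Expand
\begin{equation}\notag
\vect{S}_{jl}=\sum_{p=1}^r\sqrt{\mu_p}\,[a_{jl}]_p\vect{B}_p+\vect{S}_{jl}^\perp .
\end{equation}
The vectors $a_{jl}\in\mathbb{R}^r$ are i.i.d.\ with $\E\{a_{jl}a_{jl}^{\Ttran}\}=\Id_r$. From \eqref{eq:lev},
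\begin{equation}\label{eq:split}
\|a_{jl}\|^2\le2d,\qquad r\le2d,\qquad\|\vect{S}_{jl}^\perp\|_F^2\le2d^\alpha .
\end{equation}

We will assign auxiliary random labels to the cells. We say that $f_j\le xN$ \emph{in the mean} if the average of $f_j/N$ over the cells and labels is bounded by a function of the covariance matrices alone, and this function has expectation at most $x$. The function must not depend on the code or on $n$. This is what allows the code to be chosen after the covariance matrices.

\begin{lemma}\label{lem:reduce}
Let $\chi\ge1$ be a constant. Suppose that every code admits sets of cells $\mathcal{A}_j\not\ni j$ and matrices $\Gam_j\succ\vect{0}$ such that:

(i) $\sum_{l\in\mathcal{A}_j}\beta_{jl}a_{jl}\otimes X_l+G(\Lambda^{-1}\Id)$ dominates $G(\chi^{-1}a_{jj}a_{jj}^{\Ttran}\otimes\Gam_j)$ at a cost $\eta_j\le cN$ in the mean;

(ii) $\RD_j(\Gam_j^{-1})\le cN$ in the mean;

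(iii) $\sum_{l\in\mathcal{A}_j}\RD_l(4d^\alpha\beta_{jl}^2\Id)\le cN$ in the mean.

\noindent Then $\mathsf{C}\le\phi\log(\chi+d^\alpha)+c$.
\end{lemma}
\begin{IEEEproof}
Fix the labels and $j$. Reveal all signals except those of $j$ and $\mathcal{A}_j$, and condition on them throughout. Define
\begin{equation}\notag
V=\sum_{l\in\mathcal{A}_j\cup\{j\}}\beta_{jl}a_{jl}\otimes X_l+G(\Lambda^{-1}\Id).
\end{equation}
Let $U_j$ be an optimal description of $X_j$ for $\Om_j=\beta_{jj}^2(\chi\Gam_j^{-1}+4d^\alpha\Id)$. For $l\in\mathcal{A}_j$, let $U_l$ be optimal for $4d^\alpha\beta_{jl}^2\Id$. Draw these independently given the inputs, and set $\vect{E}_l=\E\{\mathrm{Cov}(X_l|U_l)\}$. Let $X$ and $U$ collect all $X_l$ and $U_l$, and let $Y$ be the output at BS $j$ over the $n$ blocks. The chain rule gives
\begin{multline}\label{eq:chain}
I(X_j;Y)\le I(X_j;U_j)+I(X_j;V|U_j)\\
+\sum_{l\in\mathcal{A}_j}I(X_l;U_l)+I(X;Y|V,U).
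\end{multline}
Applying (i) for each value of $U_j$, we get
\begin{equation}\notag
I(X_j;V|U_j)\le\eta_j+\tfrac12\chi\beta_{jj}^2\,\tr(\Gam_j^{-1}\vect{E}_j).
\end{equation}

Given the inputs, the vectorized output in each block is $\CN(\vect{0},\Sig)$. Here, $\Sig\succeq\Id$ is a known matrix plus $\sum_l\beta_{jl}\vect{x}_l\vect{x}_l^{\Htran}\otimes\vect{S}_{jl}$. We estimate $\Sig$ from $(V,U)$ as follows. The components along $\vect{B}_1,\dots,\vect{B}_r$ are read from $V$. In the terms containing $\vect{S}_{jl}^\perp$, we replace $X_l$ by $\E\{X_l|U_l\}$. We then project the result onto the convex set of matrices $\succeq\Id$, which does not increase the Frobenius error, and call it $\hat\Sig$. With $\boldsymbol{\Delta}=\Sig-\hat\Sig$, the symmetrized relative entropy gives
\begin{equation}\notag
D\big(\CN(\vect{0},\Sig)\|\CN(\vect{0},\hat\Sig)\big)\le\tr(\Sig^{-1}\boldsymbol{\Delta}\hat\Sig^{-1}\boldsymbol{\Delta})\le\|\boldsymbol{\Delta}\|_F^2 .
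\end{equation}
The error terms before the projection are independent and have zero mean. Summing over the blocks, and using \eqref{eq:split} and $\sum_p\mu_p=\Lambda$, we obtain
\begin{equation}\notag
I(X;Y|V,U)\le N+2d^\alpha\sum_{l\in\mathcal{A}_j\cup\{j\}}\beta_{jl}^2\,\tr(\vect{E}_l).
\end{equation}
Thus \eqref{eq:chain} is at most
$\RD_j(\Om_j)+\sum_{l\in\mathcal{A}_j}\RD_l(4d^\alpha\beta_{jl}^2\Id)+\eta_j+N$.
By Lemma~\ref{lem:rd}(b)--(d),
\begin{equation}\notag
\RD_j(\Om_j)\le\RD_j(\Gam_j^{-1})+12N+\tfrac{N'}2\log\big((1+\beta_{jj}^2)(\chi+4d^\alpha)\big).
\end{equation}
Since $N'/(2n\tau_c)=\phi$ and $\E\{\beta_{jj}^2\}\le\kappa$, Fano's inequality proves the claim.
\end{IEEEproof}

To prove \eqref{eq:single}, repeat this argument with $\mathcal{A}_j$ empty, without $V$, and with $\vect{S}_{jj}$ in place of $\vect{S}_{jj}^\perp$. It gives $I(X_j;Y)\le\RD_j(2\Lambda\beta_{jj}^2\Id)$, and Lemma~\ref{lem:rd}(b)--(d) applies. If $r=0$, then $\Lambda\le2d^\alpha$ by \eqref{eq:split}, and \eqref{eq:single} implies the upper bounds of both theorems. We therefore assume $r\ge1$.

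\subsection*{Step 2: One Distance Scale}

Since $\alpha>2$, we can fix $\epsilon>0$ and $0<\omega<1$ such that
\begin{equation}\label{eq:eps}
(2\alpha+6)\epsilon\le\tfrac1{14},\qquad\epsilon'\triangleq\omega\big(\tfrac\alpha2-(\alpha+1)\epsilon\big)-1>0 .
\end{equation}

A \emph{chart} with parameters $P\ge1$, $\lambda\ge2$, and $\delta\ge0$ consists of matrices $\vect{T}_j\in\mathbb{R}^{r\times r'}$, $r'\le\lambda$, and vectors $\tilde a_{jl}\in\mathbb{R}^{r'}$ for $l\ne j$. The vectors are i.i.d., independent of the factors $s_{jl}$, and satisfy
\begin{equation}\notag
\Pr(\tilde a_{jl}\ne0)\le\frac1P,\quad\E\{\tilde a_{jl}\tilde a_{jl}^{\Ttran}\}=\frac{\Id}{P},\quad\|\tilde a_{jl}\|^2\le\lambda .
\end{equation}
We also require $\|a_{jl}-\vect{T}_j\tilde a_{jl}\|\le\delta$ whenever $\tilde a_{jl}\ne0$, and we set $\tilde a_{jj}=0$. The \emph{trivial chart} has $\tilde a_{jl}=a_{jl}$, $\vect{T}_j=\Id$, $P=1$, $\lambda=2d+2$, and $\delta=0$. A second chart will be used in Appendix~D.

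At level $t$, partition the grid into dyadic boxes with $m=4^t\ge P$ cells, and set
\begin{equation}\label{eq:params}
\nu=m/P,\qquad b=\nu^\epsilon,\qquad v=m^{-\alpha}\nu\,b^{-7/2}.
\end{equation}
Each cell independently carries the label $t$ with probability $1/b$. For cells $j,l$ in the same box $\mathcal{B}$, call the link \emph{regular} if $\|j-l\|_\infty\ge2^t/b$ and $1/b\le s_{jl}\le b$. With $g=m^{-\alpha/2}/b$, a regular link satisfies
\begin{equation}\label{eq:regular}
g\le\beta_{jl}\le g\,b^{\alpha+2}.
\end{equation}
Let $\mathcal{U}_{jt}$ be the set of $l\in\mathcal{B}$ that have the label $t$, a regular link to $j$, and $\tilde a_{jl}\ne0$. Let $m_j$ be the number of $l\in\mathcal{B}$ with $\tilde a_{jl}\ne0$, so that $\E\{m_j\}\le\nu$. By Lemma~\ref{lem:rd}(c), \eqref{eq:eps}, and \eqref{eq:regular},
\begin{equation}\label{eq:tail}
\sum_{l\in\mathcal{U}_{jt}}\RD_l(4d^\alpha\beta_{jl}^2\Id)\le cN(d/P)^{\alpha\omega/2}\nu^{-\epsilon'}
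\end{equation}
in the mean.

\begin{lemma}\label{lem:scale}
For each box $\mathcal{B}$ and each $\Gam\succ\vect{0}$ that does not depend on the labels, there is a matrix $\Gam^+$ with the following properties. It does not depend on the labels, and $\frac12\Gam\preceq\Gam^+\preceq2\sqrt b\,\Gam$. For all $q>0$,
\begin{equation}\label{eq:potential}
\frac1m\sum_{l\in\mathcal{B}}\RD_l\big(q(\Gam^+)^{-1}\big)\le\frac1m\sum_{l\in\mathcal{B}}\RD_l(\Gam^{-1})+\frac{qN}{2\sqrt b}.
\end{equation}
For $j\in\mathcal{B}$, the vector
\begin{equation}\notag
\sum_{l\in\mathcal{U}_{jt}}\beta_{jl}a_{jl}\otimes X_l+G\big((v\vect{T}_j\vect{T}_j^{\Ttran}+\delta\Id)\otimes\Gam\big)
\end{equation}
dominates $G(v\vect{T}_j\vect{T}_j^{\Ttran}\otimes\Gam^+)$. In the mean over $\mathcal{B}$, the cost is at most
\begin{equation}\label{eq:cost}
cN\big(\lambda^2\log(2P\lambda)\,b^{-1/2}+\delta\big),
\end{equation}
with a bounding function that does not depend on $\Gam$.
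\end{lemma}
\begin{IEEEproof}
For $l\in\mathcal{B}$, take independent optimal descriptions $U_l$ for $\Gam^{-1}$, collected in $U$. Set $\xi_l=\Gam^{-1/2}(X_l-\E\{X_l|U_l\})$, $\vect{C}_l=\mathrm{Cov}(\xi_l|U_l)\preceq\Id$, and $\bar{\vect{C}}_l=\E\{\vect{C}_l\}$. Define
\begin{equation}\notag
\bar{\vect{E}}=\frac1m\sum_{l\in\mathcal{B}}\Gam^{1/2}\bar{\vect{C}}_l\Gam^{1/2}\preceq\Gam,\qquad\Gam^+=\tfrac12\Gam+\sqrt b\,\bar{\vect{E}} .
\end{equation}
Using the same descriptions on the left of \eqref{eq:potential} proves that inequality, since $\tr((\Gam^+)^{-1}\bar{\vect{E}})\le N/\sqrt b$.

Fix $j$ and the labels, and drop the index $j$ from $\beta_{jl}$, $a_{jl}$, $\tilde a_{jl}$, and $\vect{T}_j$. With sums over $\mathcal{U}_{jt}$, the interference is a function of $U$ plus
\begin{equation}\notag
(\vect{T}\otimes\Gam^{1/2})\sum_l\beta_l\tilde a_l\otimes\xi_l+(\Id\otimes\Gam^{1/2})\Delta_2,
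\end{equation}
where $\Delta_2=\sum_l\beta_l(a_l-\vect{T}\tilde a_l)\otimes\xi_l$. By \eqref{eq:eps} and \eqref{eq:regular}, $\sum_l\beta_l^2\le m^{1-\alpha}b^{2\alpha+2}\le1$. Hence $\E\{\|\Delta_2\|^2\}\le\delta^2N$. Define
\begin{align*}
\Sig_1&=\sum_l\beta_l^2\,\tilde a_l\tilde a_l^{\Ttran}\otimes\vect{C}_l\ \succeq\ \Sig_2=g^2\sum_l\tilde a_l\tilde a_l^{\Ttran}\otimes\vect{C}_l,\\
\Sig_3&=\frac{g^2}{bP}\,\Id\otimes\sum_{l\in\mathcal{B}}\bar{\vect{C}}_l .
\end{align*}

Given $U$, the terms $\beta_l\tilde a_l\otimes\xi_l$ are independent, and they are subgaussian after division by $gb^{\alpha+2}\sqrt\lambda$. For each value of $U$, Lemma~\ref{lem:clt} couples their sum with $\Sig_2^{1/2}Z+(\Sig_1-\Sig_2)^{1/2}Z'$, where $Z$ and $Z'$ are independent standard Gaussian vectors. Their distribution does not depend on $U$, so $Z$, $Z'$, and $U$ are independent. Replacing $\Sig_2^{1/2}Z$ by $\Sig_3^{1/2}Z$ and using Lemma~\ref{lem:cited}(b), we get
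\begin{gather}
\sum_l\beta_l\tilde a_l\otimes\xi_l=\Sig_3^{1/2}Z+(\Sig_1-\Sig_2)^{1/2}Z'+\Delta_1,\notag\\
\E\{\|\Delta_1\|^2\}\le20g^2b^{2\alpha+4}\lambda^2m_j^{13/14}N+2\E\{\|\Sig_2-\Sig_3\|_*\}.\label{eq:delta1}
\end{gather}

The vector $W'=(\vect{T}\otimes\Gam^{1/2})\Sig_3^{1/2}Z$ is Gaussian with covariance $v\vect{T}\vect{T}^{\Ttran}\otimes\sqrt b\,\bar{\vect{E}}$. It is independent of all terms that are functions of $(U,Z')$. Apply Lemma~\ref{lem:dom} with
\begin{equation}\notag
\vect{M}=\big[\sqrt{v/2}\;\vect{T}\otimes\Gam^{1/2},\ \ \sqrt\delta\;\Id\otimes\Gam^{1/2}\big].
\end{equation}
This uses up the noise $G((\frac v2\vect{T}\vect{T}^{\Ttran}+\delta\Id)\otimes\Gam)$. The remaining noise and $W'$ add up to $G(v\vect{T}\vect{T}^{\Ttran}\otimes\Gam^+)$. The cost is at most $\E\{\|\Delta_1\|^2\}/v+\delta N/2$.

It remains to bound $\Sig_2-\Sig_3$. Let $e_l$ indicate that cell $l$ has the label $t$, and let $\vect{D}_{jl}=\tilde a_{jl}\tilde a_{jl}^{\Ttran}-\Id/P$. With sums over $\mathcal{B}$,
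\begin{align*}
\frac{\Sig_2-\Sig_3}{g^2}={}&-\sum_{l\text{ irregular}}e_l\,\tilde a_l\tilde a_l^{\Ttran}\otimes\vect{C}_l\\
&+\sum_l\tilde a_l\tilde a_l^{\Ttran}\otimes\big(e_l\vect{C}_l-\bar{\vect{C}}_l/b\big)\\
&+\frac1b\sum_{l\ne j}\vect{D}_{jl}\otimes\bar{\vect{C}}_l-\frac{\Id\otimes\bar{\vect{C}}_j}{bP}.
\end{align*}
We bound the expected trace norm of each term in the mean, using $\|\cdot\|_*\le\sqrt{\lambda N}\|\cdot\|_F$ for the second and third.

\emph{First term.} At most $9m/b^2$ cells are too close to $j$, and $\Pr(s_{jl}\notin[1/b,b])\le\kappa/b$. The expected number of irregular $l$ with $\tilde a_l\ne0$ is thus at most $(9+\kappa)\nu/b$. The term contributes at most $(9+\kappa)\lambda N\nu/b^2$.

\emph{Second term.} Over the labels and $U$, the summands are independent with zero mean. The expected squared Frobenius norm is at most $m_j\lambda^2N$, so the term contributes at most $\lambda^{3/2}N\sqrt\nu$.

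\emph{Third term.} The matrices $\bar{\vect{C}}_l$ may depend on all the $\vect{D}_{jl}$, but they are common to all $j\in\mathcal{B}$. Let $\vect{A}$ be the $m(r')^2\times m$ matrix whose $(j,l)$th block is $\mathrm{vec}(\vect{D}_{jl})$ for $l\ne j$ and zero for $l=j$. Then
\begin{equation}\notag
\frac1m\sum_{j\in\mathcal{B}}\Big\|\sum_{l\ne j}\vect{D}_{jl}\otimes\bar{\vect{C}}_l\Big\|_F^2\le\frac{\|\vect{A}\|_2^2}{m}\sum_l\|\bar{\vect{C}}_l\|_F^2\le\|\vect{A}\|_2^2N .
\end{equation}
The blocks are independent with zero mean, $\|\vect{D}_{jl}\|_F\le2\lambda$, and $\E\{\|\vect{D}_{jl}\|_F^2\}\le\lambda^2/P$. Lemma~\ref{lem:cited}(c) gives $\E\{\|\vect{A}\|_2\}\le c\lambda\sqrt\nu\log(2m\lambda^2)$. The term contributes at most $c\lambda^{3/2}N\sqrt\nu\log(2m\lambda^2)/b$.

\emph{Fourth term.} Its trace norm is at most $\lambda N$.

None of these bounds involves the code or $\Gam$. Insert them in \eqref{eq:delta1}, and use $g^2/v=b^{3/2}/\nu$ and $\E\{m_j^{13/14}\}\le\nu^{13/14}$. In the mean, $\E\{\|\Delta_1\|^2\}/v$ is at most
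\begin{equation}\notag
cN\lambda^2\Big(\frac{b^{2\alpha+11/2}}{\nu^{1/14}}+\frac1{\sqrt b}+\frac{b^{3/2}\log(2P\nu\lambda^2)}{\sqrt\nu}\Big).
\end{equation}
By \eqref{eq:eps}, this gives \eqref{eq:cost}.
\end{IEEEproof}

\subsection*{Step 3: All Distance Scales}

Use the trivial chart, and denote the values in \eqref{eq:params} at level $t$ by $b_t$ and $v_t$. They satisfy
\begin{equation}\label{eq:v}
4^{-\alpha t}\le v_t\le4^{(1-\alpha)t},\qquad1\le v_{t-1}/v_t\le4^\alpha .
\end{equation}
Let $t_1$ be the least integer with $4^{t_1}\ge(2+d)^{c_1}$, where $c_1\ge2$ is a sufficiently large constant. Condition \eqref{eq:size}, with $c$ large enough, ensures that $t_{\max}>t_1$. We have $\sum_{t>t_1}1/b_t\le1/2$, so each cell can be given at most one label, equal to $t$ with probability $1/b_t$. The sets $\mathcal{U}_{jt}$ are then disjoint in $t$, and their interference terms are independent given the labels.

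We construct a matrix $\Gam_t$ for every box at level $t$, from the top down. At level $t_{\max}$, define it by $v_{t_{\max}}\Gam_{t_{\max}}=\Lambda^{-1}\Id$. By \eqref{eq:size} and \eqref{eq:v}, $\Gam_{t_{\max}}^{-1}\preceq\Id$, and hence $\RD_l(\Gam_{t_{\max}}^{-1})\le3N$ for all $l$.

For $t=t_{\max},\dots,t_1+1$, apply Lemma~\ref{lem:scale} in each box, and assign $\Gam_{t-1}=\Gam_t^+/q_t$ to its four sub-boxes. We take $q_t=v_{t-1}/v_t$, except in the last step, where $q_t$ is $8d+1$ times larger. Each step thus turns the Gaussian noise with covariance $v_t\Id\otimes\Gam_t$ into that needed at the next level.

Let $\mathcal{A}_j=\bigcup_{t>t_1}\mathcal{U}_{jt}$. By transitivity, the vector in Lemma~\ref{lem:reduce}(i) dominates
\begin{equation}\label{eq:floor}
G\big((8d+1)\,v_{t_1}\Id\otimes\Gam_{t_1}\big),
\end{equation}
where $\Gam_{t_1}$ belongs to the box containing $j$. The costs \eqref{eq:cost}, the increments in \eqref{eq:potential}, and the terms \eqref{eq:tail} are each at most $cN(2+d)^{c}4^{-t/c}$, where $c$ does not depend on $c_1$. For $c_1$ large enough, their sums over $t>t_1$ are at most $cN$.

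Since $a_{jj}a_{jj}^{\Ttran}\preceq2d\,\Id$, Lemma~\ref{lem:reduce} applies with $\Gam_j=\Gam_{t_1}$ and $\chi=4^{\alpha t_1}\le(2+d)^c$. This proves \eqref{eq:upper}.

\section*{Appendix D: Proof of Theorem~\ref{th:ula}}

The lower bound is \eqref{eq:lower}. For the upper bound, \eqref{eq:upper} lets us assume that $d$ exceeds any constant. We continue the recursion of Appendix~C below level $t_1$. At these shorter distances, BS $j$ is only charged with interference from angles close to that of its own UE. Such links span a space of very small dimension, up to an error that the noise \eqref{eq:floor} can absorb.

\subsection*{Step 1: A Local Chart}

By \eqref{eq:ulaeig} and monotonicity, the $r$ largest eigenvalues are those with $|p|\le p_0$, where $r=2p_0+1\le2d$. We can take $a_{jl}=a(\theta_{jl})$ with
\begin{equation}\notag
a(\theta)=\big(1,\ \sqrt2\cos p\theta,\ \sqrt2\sin p\theta\big)_{1\le p\le p_0}.
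\end{equation}
Divide the circle into $P=\lceil d\rceil$ equal arcs. Parametrize the arc containing $\theta_{jj}$ affinely by $u\in[-1,1]$. The $q$th derivative of $a$ with respect to $u$ has norm at most $\sqrt r\,(\pi p_0/P)^q\le\sqrt r\,\pi^q$. Its Taylor polynomial of degree $r'-1$ therefore has error at most $\sqrt r\,\pi^{r'}/r'!$. For any constant $c_2$, this is at most
\begin{equation}\notag
\delta\triangleq e^{-c_2\log^2d}
\end{equation}
when $r'=\lceil c_3\log^2d\rceil$ and $c_3$ is large enough.

Write this polynomial as $\vect{T}_j\tilde a(u)$. The entries of $\tilde a(u)$ are the first $r'$ Legendre polynomials, normalized to be orthonormal for uniform $u$. Then $\|\tilde a(u)\|^2\le\lambda\triangleq(r')^2$, and
\begin{equation}\notag
\|\vect{T}_j\|_2^2\le\|\vect{T}_j\|_F^2=\E_u\{\|\vect{T}_j\tilde a(u)\|^2\}\le(\sqrt r+\delta)^2\le8d .
\end{equation}
For $l\ne j$, set $\tilde a_{jl}=\tilde a(u_{jl})$ if $\theta_{jl}$ lies in this arc at position $u_{jl}$, and $\tilde a_{jl}=0$ otherwise. Given the angles $\theta_{jj}$, these vectors are i.i.d., with a distribution that does not depend on those angles. They form a chart with parameters $P$, $\lambda$, and $\delta$.

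\subsection*{Step 2: The Remaining Distance Scales}

Denote the values in \eqref{eq:params} for this chart by $\hat b_t$ and $\hat v_t$. They satisfy \eqref{eq:v}, and $\hat v_t\le v_t$. Let $t_0$ be the least integer with $4^{t_0}\ge P(\log d)^{c_4}$. We choose $c_4$ so that $\hat b_{t_0}^{1/2}\ge\lambda^2\log(2P\lambda)$. For large $d$, we have $t_0<t_1$ and $\sum_{t>t_0}1/\hat b_t\le1/2$. The labels $t_0<t\le t_1$ can thus be added, with probabilities $1/\hat b_t$, while each cell still has at most one label.

Since $\|\vect{T}_j\|_2^2\le8d$, the covariance in \eqref{eq:floor} is at least
\begin{equation}\label{eq:reserve}
\hat v_{t_1}\vect{T}_j\vect{T}_j^{\Ttran}\otimes\Gam_{t_1}+4^{-\alpha t_1}\Id\otimes\Gam_{t_1}.
\end{equation}
Starting from the first term, apply Lemma~\ref{lem:scale} for $t=t_1,\dots,t_0+1$, with $\Gam_{t-1}=(\hat v_t/\hat v_{t-1})\Gam_t^+$. Each step also needs noise with covariance $\delta\Id\otimes\Gam_t$, and we set aside one such term for $t=t_0$ as well. Since $\Gam_{t-1}\preceq2\hat b_t^{1/2}\Gam_t\preceq2^{t_1+1}\Gam_t$,
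\begin{equation}\notag
\sum_{t=t_0}^{t_1}\delta\,\Gam_t\preceq(t_1+1)\,2^{t_1(t_1+1)}\delta\,\Gam_{t_1}\preceq4^{-\alpha t_1}\Gam_{t_1}.
\end{equation}
The last inequality holds for $c_2$ large enough, because $t_1\le c\log d$ and $t_1$ does not depend on $c_2$. The second term of \eqref{eq:reserve} therefore supplies all this noise. The constants are chosen in the order $c_1,c_2,c_3,c_4$.

Over these levels, the costs \eqref{eq:cost} and the increments in \eqref{eq:potential} sum to at most $cN$, by the choice of $t_0$ and $\delta$. So do the terms \eqref{eq:tail}, since $P\ge d$. With $\mathcal{A}_j=\bigcup_{t>t_0}\mathcal{U}_{jt}$, the vector in Lemma~\ref{lem:reduce}(i) thus dominates
\begin{equation}\notag
G\big((\hat v_{t_0}\vect{T}_j\vect{T}_j^{\Ttran}+\delta\Id)\otimes\Gam_{t_0}\big).
\end{equation}

The angle $\theta_{jj}$ lies in its own arc, so $a_{jj}a_{jj}^{\Ttran}\preceq2\lambda\vect{T}_j\vect{T}_j^{\Ttran}+2\delta^2\Id$. Lemma~\ref{lem:reduce} applies with $\Gam_j=\Gam_{t_0}$ and
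\begin{equation}\notag
\chi=2\lambda\,4^{\alpha t_0}\le d^\alpha(\log d)^c .
\end{equation}
It gives $\mathsf{C}\le\phi\,\alpha\log d+c\log\log d$, which completes the proof.

\end{document}
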